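\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
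\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Asymptotic Fermat over quadratic extensions]{\bf Galois representations and the Fermat equation over almost all quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field. We consider irreducible two-dimensional $2$-adic Galois representations which are trivial modulo $2$, are unramified outside a fixed set, and have cyclotomic determinant and integral Frobenius traces of polynomial size. We show that over $100\%$ of the quadratic extensions of $F$, every such representation is a quadratic twist of one defined over $F$. We deduce, without assuming the Eichler--Shimura conjecture, the asymptotic Fermat's Last Theorem over $100\%$ of the totally real quadratic extensions of any totally real field of odd degree which satisfies an $S$-unit condition of Freitas and Siksek. The result can be iterated through towers of any height.
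\end{abstract}

\maketitle

\section{\bf \large Introduction}

Wiles's proof of Fermat's Last Theorem \cite{wiles} turns a solution into a modular form of a level at which there are none. Over a totally real field $K$, a solution of large exponent still gives a Hilbert modular form, but apart from rare cases such as $\Q(\sqrt2)$ \cite{jm}, forms of the relevant levels do exist. Freitas and Siksek \cite{fs} therefore studied the \emph{asymptotic Fermat's Last Theorem} over $K$. This is the statement that, for all sufficiently large primes $p$, the equation
\[
a^p+b^p+c^p=0
\]
has no solution in $K$ with $abc\neq0$. They convert the Hilbert modular form back into an elliptic curve, and the curve into a solution of an $S$-unit equation. The first conversion is an instance of the Eichler--Shimura conjecture. They have to assume it unless $[K:\Q]$ is odd or some prime above $2$ has residue degree one. For this reason they obtain the theorem for only five-sixths of the real quadratic fields. The density was very recently raised to one in \cite{almostall}. For other families of fields, see for example \cite{fks}.

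We know of no comparable density one result for quadratic extensions of a base field other than $\Q$. In this paper we prove one. Let $F$ be a totally real field of odd degree which satisfies the $S$-unit condition (B) of \cite{fs}. We show that the asymptotic Fermat's Last Theorem holds over almost all totally real quadratic extensions $K_1/F$, then over almost all totally real quadratic extensions $K_2/K_1$, and so on (Theorem~\ref{thm:fermat}). The first step for $F=\Q$ is the density statement of \cite{almostall}, which we do not use.

This comes from a result valid over every number field $F$ (Theorem~\ref{thm:main}). It says that almost no quadratic extension of $F$ carries a new Galois representation resembling the $2$-adic Tate module of an elliptic curve with full $2$-torsion and good reduction outside a fixed set. The representation is not assumed to be geometric, and there is no local condition at $2$. All we use about its origin is that its Frobenius traces are integers of moderate size.

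Our proof rests on three ingredients: (a) the expression of Frobenius elements as words in inertia generators, whose Magnus coefficients are the arithmetic Milnor invariants of Morishita \cite{morishita}; (b) the equidistribution of these coefficients as several ramified primes vary; and (c) a lattice in $\mathfrak{sl}_2$ adapted to the representation. The idea behind (b), that differences over cubes of primes are governed by Chebotarev conditions, is due to Smith \cite{smith}, who developed it for Selmer groups in twist families. We use it for non-abelian representations, and replace his combinatorics by the box norm of Gowers \cite{gowers}. The rescaling in (c) is in the spirit of Faltings's method for comparing two representations \cite{faltings}.

Section~\ref{sec:background} collects the facts that we need. In Sect.~\ref{sec:strategy}, we state the main theorem and explain the steps of its proof. These are carried out in Sects.~\ref{sec:symbols} and~\ref{sec:reps}. Section~\ref{sec:applications} contains the applications.

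\section{\bf \large Background}\label{sec:background}

\subsection{\bf Generators and words}\label{subsec:words}

Let $F$ be a number field of degree $d$. Let $S$ be a finite set of places, containing those above $2$ and $\infty$, such that the ring $\CO_S$ of $S$-integers is principal. Choose a basis $\epsilon_1,\dots,\epsilon_{|S|}$ of $\CO_S^\times/\CO_S^{\times2}$ and, for each prime $\gp\notin S$, a generator $\pi_\gp$ of $\gp\CO_S$. Together they form a basis of $F^\times/F^{\times2}$. Let $\chi_i,\chi_\gp:G_F\to\F_2$ be the corresponding characters, and put $[g]=(\chi_i(g))_i\in\F_2^{|S|}$.

In a decomposition group at $\gp\notin S$, choose a Frobenius element $\Fr_\gp$ and a lift $\sigma_\gp$ of a generator of tame inertia. Choose $\tau_i\in G_F$ so that the $\sigma_\gp,\tau_i$ are dual to the $\chi_\gp,\chi_i$.

The image of $\CO_S^\times$ in $\prod_{v\in S}F_v^\times/F_v^{\times2}$ is its own orthogonal complement for the Hilbert pairing. We choose $\pi_\gp\in\CO_F$ with archimedean absolute values $O(\Nm\gp^{1/d})$, and with image in a fixed linear complement of this subspace. By Hilbert reciprocity, that image is determined by $[\Fr_\gp]$. Hence, for $\gp\ne\gq$,
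\begin{equation}\label{eq:reciprocity}
\chi_\gp(\Fr_\gq)+\chi_\gq(\Fr_\gp)\quad\text{depends only on }[\Fr_\gp]\text{ and }[\Fr_\gq].
\end{equation}

Let $\Gamma$ be the Galois group of the maximal pro-$2$ extension of $F$ in which every $\gp\notin S$ has ramification index at most $2$. In $\Gamma$, the element $\sigma_\gp$ is an involution commuting with $\Fr_\gp$. Let $\sF$ be the free pro-$2$ group on letters $s_\gp,t_i$. The map $\sF\to\Gamma$ given by $s_\gp\mapsto\sigma_\gp$, $t_i\mapsto\tau_i$ is surjective. We fix once and for all a lift $w_\gp\in\sF$ of each $\Fr_\gp$. We also fix a finite set $\sW\subset\sF$ of lifts of generators of decomposition groups at the places of $S$.

The next lemma is the usual Scholz--Reichardt argument.

\begin{lem}\label{lem:lifting}
Let $U$ be a finite $2$-group and $\nu:\sF\to U$ a continuous homomorphism. Suppose that $\nu(\sW)=1$ and that, for all $\gp\notin S$, the element $\nu(s_\gp)$ has square $1$ and commutes with $\nu(w_\gp)$. Then $\nu$ factors through $\Gamma$.
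\end{lem}

\begin{proof}
Let $C\subset U$ be central of order $2$. By induction, $\nu$ gives a homomorphism $G_F\to U/C$. It is trivial at the places of $S$. At $\gp\notin S$ it has the local lift $\sigma_\gp\mapsto\nu(s_\gp)$, $\Fr_\gp\mapsto\nu(w_\gp)$. So the obstruction in $\mathrm{Br}(F)[2]$ vanishes, and there is a lift $G_F\to U$. After a twist by a quadratic character, the lift sends every $\sigma_\gp$ to $\nu(s_\gp)$ and every $\tau_i$ to $\nu(t_i)$. It then factors through $\Gamma$ and induces $\nu$.
\end{proof}

For a pro-$2$ group $G$, put $G^{(1)}=G$ and $G^{(n+1)}=(G^{(n)})^2[G,G^{(n)}]$. If $G$ is free on finitely many letters $g_j$, the Magnus map $g_j\mapsto1+X_j$ embeds it in $\Z_2\langle\langle X_j\rangle\rangle^\times$. Let $\gM$ be the ideal generated by $2$ and the $X_j$. By a theorem of Koch \cite{koch} (see also \cite{efrat}),
\begin{equation}\label{eq:koch}
G^{(n)}=\{g\in G: g-1\in\gM^n\}.
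\end{equation}

\subsection{\bf The Chebotarev density theorem}

\begin{lem}\label{lem:chebotarev}
Fix $n_0$. For every sufficiently large $Y$, there is at most one exceptional quadratic extension $F^*/F$, and the following holds. Let $M/F$ be a Galois extension with group $G$ of order at most $n_0$, with $\log|\mathrm{disc}\,M|\le Y^3$, and not containing $F^*$. Let $C$ be a conjugacy class in $G$. For $\log x\ge Y^7$, the number of primes of $F$ of norm at most $x$ with Frobenius in $C$ is
\[
\frac{|C|}{|G|}\mathrm{Li}(x)+O(xe^{-Y^3}).
\]
The discriminant of $F^*$, when it exists, tends to infinity with $Y$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.3]{lo}, the error is $O(x^\beta+x\exp(-c\sqrt{\log x}))$, where $\beta$ is the possible exceptional zero of $\zeta_M$. This suffices unless $\beta>1-1/(20Y^3)$. In that case $\beta$ is simple, and it is a zero of the zeta function of a subextension of degree at most $2$ over $F$ \cite[Lemma 3 and Theorem 3]{stark}. No fixed field has such a zero for large $Y$. Two different quadratic extensions with such zeros would give two zeros for their compositum, contrary to \cite[Lemma 3]{stark}.
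\end{proof}

\subsection{\bf Hilbert modular forms}\label{subsec:hmf}

Let $K$ be totally real. By a \emph{rational newform} over $K$ we mean a cuspidal Hilbert newform $f$ of parallel weight $2$ and trivial character, with Hecke eigenvalues $a_\gq(f)\in\Z$. For each prime $p$ it has an absolutely irreducible representation $\rho_{f,p}:G_K\to\GL_2(\Q_p)$ with cyclotomic determinant. This representation is compatible with the local Langlands correspondence away from $p$ \cite{carayol,taylor}. At the good primes we have $\tr\rho_{f,p}(\Fr_\gq)=a_\gq(f)$ and $|a_\gq(f)|\le\Nm\gq+1$.

We say that $f$ has \emph{full $2$-torsion} if $G_K$ acts trivially modulo $2$ on some stable lattice in $\rho_{f,2}$. This holds whenever $a_\gq(f)\equiv\Nm\gq+1\pmod4$ for all but finitely many $\gq$. Indeed, by \cite[Theorem 1]{katz} there are then stable lattices $L'\subset L$ of index $4$ with trivial action on $L/L'$. If the quotient is not cyclic we take $L$, and otherwise we take the intermediate lattice.

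The Eichler--Shimura conjecture predicts that every rational newform comes from an elliptic curve over $K$. This is known if $[K:\Q]$ is odd, or if $f$ is in the discrete series at some finite place \cite[Theorem 8]{fs}.

\section{\bf \large The strategy}\label{sec:strategy}

We order the quadratic extensions $K/F$ by the norm of the relative discriminant. A statement holds for \emph{almost all} $K$ if there are $o(X)$ exceptions of norm at most $X$. There are $\gg X$ extensions with any prescribed behaviour at the real places, so the exceptions have density zero among these as well. Let $\chi_{\mathrm{cyc}}$ be the $2$-adic cyclotomic character.

\begin{thm}\label{thm:main}
Let $F$ be a number field, $S$ a finite set of places containing those above $2$ and $\infty$, and $w\ge1$ an integer. The following holds for almost all quadratic extensions $K/F$. Let $\rho:G_K\to\GL_2(\Z_2)$ be a continuous representation, irreducible over $\overline{\Q}_2$ and unramified outside $S$, such that
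\begin{enumerate}
\item[(a)] $\rho\equiv1\pmod2$ and $\det\rho=\chi_{\mathrm{cyc}}^w$;
\item[(b)] for every prime $\gq$ of $K$ not above $S$, the trace of $\rho(\Fr_\gq)$ is an integer of absolute value at most $2\Nm\gq^w$.
\end{enumerate}
Then $\rho=\psi\otimes\rho_0|_{G_K}$, where $\psi:G_K\to\{\pm1\}$ and $\rho_0:G_F\to\GL_2(\Z_2)$ are unramified outside $S$, and $\rho_0$ satisfies \textup{(a)}.
\end{thm}

The induction of $\rho$ to $G_F$ is determined by its values on the $\sigma_\gp$ and $\tau_i$. Each prime ramified in $K$ contributes three unknowns, and also three equations, which say that $\sigma_\gp$ commutes with $\Fr_\gp$. We cannot expect such a system to be insoluble. However, condition (b) restricts the traces modulo $2^k$ at a number of primes that is exponential in $k$. We exploit this as follows.

\begin{enumerate}
\item[(a)] Group the extensions $K$ into boxes, in which the ramified primes vary independently.
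\item[(b)] Use quadratic residue symbols to show that the linearized system usually has a bounded number of solutions.
\item[(c)] Rescale $\rho$ by its distance from the representations that come from $F$. There are then $2^{O(k)}$ possibilities for it to precision $2^k$.
\item[(d)] Show that, for each possibility, the next binary digits of the traces at many small primes are close to independent and uniform.
\item[(e)] Show that condition (b) prescribes nearly all of these digits.
\end{enumerate}

We enlarge $S$ so that $\CO_S$ is principal. We check in Sect.~\ref{subsec:induction} that this is harmless. Constants may depend on $F$, $S$ and $w$. The integers $r$, $n$ and $k\ge4$ below are fixed while $X\to\infty$.

\section{\bf \large The symbols}\label{sec:symbols}

\subsection{\bf Boxes}

Write $K=F(\sqrt{\epsilon\prod_{\gp\mid\gd}\pi_\gp})$, where $\epsilon$ is an $S$-unit modulo squares and $\gd$ is a squarefree ideal prime to $S$. We fix $\epsilon$. It is enough to show that the theorem fails for $o(X)$ ideals with $\Nm\gd\le X$. Put
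\[
c_1=2^{-|S|-10},\quad \eta=c_1/10,\quad Y=(\log X)^\eta,\quad y_0=e^Y,\quad y_1=e^{Y^2},\quad y_2=e^{Y^7}.
\]
Let $Q$ be the set of the first $n^2$ primes outside $S$, ordered by norm.

Cut $(y_0,\infty)$ into intervals of the form $(y,y(1+1/\log X)]$. For $y\le X$, such an interval contains the norms of $\gg y/(\log X)^2$ primes. A \emph{box} $\sB$ is given by a squarefree ideal $\gd_0$ prime to $S$ whose prime factors have norm at most $y_0$, together with a finite set of distinct intervals. It consists of the products of $\gd_0$ with one prime from each interval.

Let $T$ index the prime factors of $\gd_0$ and the intervals. We write the members of $\sB$ as tuples $x=(x_v)_{v\in T}$ of primes, and abbreviate $\chi_{x_v}$, $\Fr_{x_v}$, $\sigma_{x_v}$ to $\chi_v$, $\Fr_v$, $\sigma_v$. An index is \emph{medium} if its interval lies in $(y_0,y_1]$, and \emph{large} if its interval lies above $y_2$. Let $Q_\sB$ be the set of primes of $Q$ not dividing $\gd_0$, and put $x_\gq=\gq$ for $\gq\in Q_\sB$.

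Only $o(X)$ ideals have two prime factors in one interval. The boxes containing an ideal of norm at most $X$ are disjoint, and have $O(X)$ members in total. By the Tur\'an--Kubilius inequality, we may keep only those with
\begin{itemize}
\item at least $\frac\eta2\log\log X$ medium indices,
\item at most $8\eta\log\log X$ indices that are not large,
\item between $\frac12\log\log X$ and $2\log\log X$ large indices.
\end{itemize}
If $F^*$ exists, we also discard the boxes in which $\gd_0$ is divisible by the part of its conductor prime to $S\cup Q$. The norm of that part tends to infinity, so this costs $o(X)$.

\subsection{\bf Quadratic symbols}

For $x\in\sB$, we call a function $\xi:T\to\F_2^6$ a \emph{R\'edei vector} if there is a function $\Phi$ such that
\begin{equation}\label{eq:redei}
\sum_{u\in T\setminus\{v\}}\chi_u(\Fr_v)(\xi_u+\xi_v)=\Phi(\xi_v,[\Fr_v])\qquad\text{for all }v\in T.
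\end{equation}
Constant functions are R\'edei vectors. We say that $x$ is \emph{good} if
\begin{enumerate}
\item[(G1)] there are at most $2^r$ R\'edei vectors,
\end{enumerate}
and if every R\'edei vector $\xi$, with set of values $\Xi$, has the following properties.
\begin{enumerate}
\item[(G2)] Each $z\in\Xi$ is taken at $k$ or more medium indices. For each $\gamma\in\F_2^{|S|}$, it is taken at $c_1\log\log X$ or more large indices $u$ with $[\Fr_u]=\gamma$.
\item[(G3)] The map
\[
g\longmapsto\Big(\big(\textstyle\sum_{\xi_u=z}\chi_u(g)\big)_{z\in\Xi},\,[g]\Big)\in\F_2^\Xi\times\F_2^{|S|}
\]
takes every value at $g=\Fr_\gq$ for at least $c_2n^2$ primes $\gq\in Q_\sB$, where $c_2=2^{-|S|-66}$.
\item[(G4)] Let $z\in\Xi$. Let $H$ be the union of a set of non-large indices and a non-empty subset of $Q_\sB$. Then there is a large $u$ with $\xi_u=z$, $[\Fr_u]=0$ and $\sum_{v\in H}\chi_u(\Fr_v)=1$.
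\end{enumerate}

\begin{prop}\label{prop:good}
Condition \textup{(G1)} fails for $O(2^{-r}X)+o(X)$ ideals. For large $n$, the number of ideals which satisfy \textup{(G1)} but are not good is $O_r(n^{-2}X)+o(X)$.
\end{prop}

\begin{proof}
We first show that the symbols involving a large index are random, subject to \eqref{eq:reciprocity}. For each large $u$, consider the following bits:
\begin{itemize}
\item the coordinates of $[\Fr_u]$;
\item the $\chi_v(\Fr_u)$, for $v\in T\cup Q_\sB$ with $\Nm x_v\le y_0$;
\item the $\chi_u(\Fr_v)$, for $y_0<\Nm x_v<\Nm x_u$.
\end{itemize}
Take a non-trivial character of these bits, multiplied by any function of modulus at most $1$ of the non-large coordinates. We claim that its mean on $\sB$ is $O(y_0^{-c})$ for some $c>0$. If no bit of the third kind occurs, this follows from Lemma~\ref{lem:chebotarev} on varying one large prime.

Otherwise we vary two primes, and must bound
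\[
B=\sum_{\Nm\gp\asymp M}\ \sum_{\Nm\gq\asymp N}a_\gp b_\gq\Big(\frac{\pi_\gp}{\gq}\Big),\qquad |a_\gp|,|b_\gq|\le1,\quad M\ge N\ge y_0.
\]
We use a standard amplification (cf.\ \cite{fimr}). Put $l=3d$. H\"older's inequality gives
\[
|B|^l\ll N^{l-1}\sum_\gq\Big|\sum_\alpha c_\alpha\Big(\frac\alpha\gq\Big)\Big|,
\]
where $|c_\alpha|\le l!$ and $\alpha$ runs over a cube of side $\asymp M^3$ in $\CO_F$. For $\gq\ne\gq'$, the function $(\frac{\alpha}{\gq\gq'})$ has mean zero and period $O(N^2)$, so its sum over the cube is $O(M^l/N)$. The Cauchy--Schwarz inequality in $\alpha$ now gives $|B|^l\ll(MN)^lN^{-1/2}$. This proves the claim. There are $O((\log\log X)^2)$ symbols in all. So, at a cost of $o(1)$, we may treat the listed bits as uniform, independent of one another, and independent of the symbols among non-large indices.

Condition on the latter symbols and on all the $[\Fr_v]$. We may assume that each class in $\F_2^{|S|}$ has at least half of its expected share of the large indices. There are $O(1)$ functions $\Phi$. Fix $\Phi$ and $\xi$, and let $V_0$ be the span of the $\xi_u+\xi_v$, of dimension $e$. The equations \eqref{eq:redei} are affine in the remaining bits, with linear parts in $V_0$. A dependency among these linear parts is a family $a_v\in V_0^*$ with
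\[
(a_u+a_v)(\xi_u+\xi_v)=0\qquad\text{for all large }u\text{ and all }v.
\]

Suppose that the values of $\xi$ at the large indices have the same affine span as all of its values. Then $\xi_v=\xi_{v'}$ implies $a_v=a_{v'}$. So there are $O(1)$ dependencies, and \eqref{eq:redei} has probability $O(2^{-e|T|})$. There are $O(2^{e|T|})$ such functions $\xi$. By the law of large numbers, $o(2^{e|T|})$ of them violate (G2).

If the affine span at the large indices is smaller, we use only the equations at these indices. Let $\ell$ be their number. The same argument, with $a_v=0$ at the other indices, gives probability $O(2^{-e\ell})$. There are $O(2^{(e-1)\ell+6(|T|-\ell)})$ such functions, so their total contribution is $o(1)$.

Thus the expected number of R\'edei vectors is $O(1)$, and the expected number violating (G2) is $o(1)$. The first assertion follows from Markov's inequality.

Now condition on all the symbols within $T$, and assume (G1) and (G2). The bits $\chi_u(\Fr_\gq)$, for $u$ large and $\gq\in Q_\sB$, are still uniform and independent. The classes $[\Fr_\gq]$ for $\gq\in Q$ equidistribute as $n\to\infty$, and only $O(n^{-2}X)$ ideals have more than $n$ prime factors in $Q$. For the others, Chebyshev's inequality shows that (G3) fails with probability $O_r(n^{-2})$. Finally, a union bound over $\xi$, $z$ and $H$ shows that (G4) fails with probability at most
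\[
2^{r+6+n^2+(8\eta-c_1)\log\log X}=o(1).\qedhere
\]
\end{proof}

\subsection{\bf Higher symbols}

Let $\sF_T$ be the free pro-$2$ group on the $t_i$ and on letters $s_v$, for $v\in T$. For $x\in\sB$ and $v\in T\cup Q_\sB$, let $w_v(x)\in\sF_T$ be the image of $w_{x_v}$ under the map which fixes the $t_i$, sends $s_{x_u}$ to $s_u$, and kills the other letters. The Magnus coefficient of a monomial in $w_v(x)$ depends only on $x_v$ and on the $x_u$ whose letters occur in the monomial.

We put $x$ and $x'$ in the same \emph{cell} if, for all $v$, the words $w_v(x)$ and $w_v(x')$ agree modulo $\sF_T^{(k)}$, and agree modulo $\sF_T^{(k+1)}$ after all the $s_u$ are killed. The number of cells is $\exp(O((\log\log X)^k))=y_0^{o(1)}$. Being good depends only on the cell. Given a cell $Z$ and a point $x_0\in Z$, put
\[
W_v(x)=w_v(x)w_v(x_0)^{-1}\in\sF_T^{(k)}\qquad(x\in Z).
\]

\begin{prop}\label{prop:higher}
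Let $v_0$ be a large index, and let $v_1,\dots,v_k$ be distinct medium indices. For $v\in T\cup Q_\sB$, let $\Psi_v:\sF_T^{(k)}/\sF_T^{(k+1)}\to\F_2$ be a homomorphism. Suppose that
\[
\Psi_{v_1}=\dots=\Psi_{v_k}=0,\qquad \Psi_{v_0}\big([s_{v_1},[s_{v_2},\dots,[s_{v_{k-1}},s_{v_k}]\dots]]\big)=1.
\]
Then, for some $c=c(k)>0$,
\[
\sum_{x\in Z}(-1)^{\sum_v\Psi_v(W_v(x))}\ll_k|\sB|\,y_0^{-c}.
\]
\end{prop}

\begin{proof}
Fix all the coordinates except $p_i=x_{v_i}$, for $0\le i\le k$. We call a function of $(p_0,\dots,p_k)$ \emph{degenerate} if it is a product of functions of modulus at most $1$, each of which is independent of at least one $p_i$. By \eqref{eq:koch}, the indicator function of $Z$ is degenerate.

Again by \eqref{eq:koch}, we can extend $(-1)^{\Psi_v}$ to an additive character of the Magnus algebra modulo $\gM^{k+1}$. We take the trivial extension if $\Psi_v=0$. Since $W_v(x)-1\equiv w_v(x)-w_v(x_0)$ modulo $\gM^{k+1}$, the summand is a product over $v$ and over the monomials of length at most $k$. A factor can involve all $k+1$ variables only if $v=v_0$ and the monomial is a permutation of the letters $v_1,\dots,v_k$.

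For a word $m=(i_1,\dots,i_j)$ in $\{1,\dots,k\}$ without repetitions, and for $\omega\in\sF$, let $\mu(m;\omega)\in\F_2$ be the Magnus coefficient of $X_{p_{i_1}}\cdots X_{p_{i_j}}$ in $\omega$. We have to bound the mean of a degenerate function times $(-1)^g$, where
\[
g=\sum_{|m|=k}c_m\,\mu(m;w_{p_0}).
\]
By hypothesis, the linear form $(c_m)$ takes the value $1$ on the iterated Lie bracket.

Consider the pairs $(m,\omega)$, with $m$ non-empty, of the following three kinds:
\begin{itemize}
\item $\omega\in\sW$;
\item $\omega=w_{p_i}$, where $i\ge1$ does not occur in $m$;
\item $\omega=w_{p_0}$, and $|m|<k$.
\end{itemize}
For each pair, let $\lambda_{m,\omega}$ be an $\F_2$-valued function of the variables not occurring in $m$. Put $G=g+\sum\lambda_{m,\omega}\,\mu(m;\omega)$. Each of $\lambda_{m,\omega}$ and $\mu(m;\omega)$ omits a variable. Splitting according to the values of the $\mu(m;\omega)$, we write $(-1)^{G-g}$ as a sum of $O_k(1)$ degenerate functions. After $k+1$ applications of the Cauchy--Schwarz inequality, the $2^{k+1}$-th power of the modulus of our mean is therefore
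\begin{equation}\label{eq:box}
\ll_k\ \mathbf{E}_{p_0,p_0',\dots,p_k,p_k'}\,(-1)^{\sum G},
\end{equation}
where $G$ is summed over the vertices of the cube $\prod_i\{p_i,p_i'\}$. This holds for every choice of the $\lambda_{m,\omega}$, so we may average over all the choices. The cubes with some $p_i=p_i'$ contribute $O(y_0^{-1/2})$.

Let $\mathbf A$ be the quotient of $\F_2\langle e_1,\dots,e_k\rangle$ by the monomials with a repeated letter, and let $U\subset\mathbf A^\times$ be generated by the $1+e_i$. For any other cube, define $\nu:\sF\to U$ by sending $s_{p_i}$ and $s_{p_i'}$ to $1+e_i$, for $1\le i\le k$, and killing all the other letters. The sum of $\mu(m;\omega)$ over the variables in $m$ is the coefficient of the monomial $m$ in $\nu(\omega)$. Hence the average over the $\lambda_{m,\omega}$ vanishes unless
\begin{enumerate}
\item[(i)] $\nu(\sW)=1$;
\item[(ii)] $\nu(w_{p_i})$ and $\nu(w_{p_i'})$ are $1$ modulo the ideal $(e_i)$, for $1\le i\le k$;
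\item[(iii)] $\nu(w_{p_0})$ and $\nu(w_{p_0'})$ lie in the central subgroup $U_0$ of those $u\in U$ for which $u-1$ is homogeneous of degree $k$.
\end{enumerate}

The element $e_i$ annihilates the ideal $(e_i)$ on both sides. So (i), (ii) and Lemma~\ref{lem:lifting} show that $\nu$ defines a Galois extension $M/F$ with group $U$. It does not depend on $p_0$ or $p_0'$. It is unramified outside $S$ and the $2k$ medium primes, so $\log|\mathrm{disc}\,M|\ll_kY^2$. Its quadratic subextensions are given by products of the $\pi_{p_i}\pi_{p_i'}$, so it contains $F^*$ for only a proportion $O(y_0^{-1/2})$ of the cubes.

Let $\vartheta$ be the class function on $U$ which vanishes off $U_0$, and which on $U_0$ is the character defined by $(c_m)$. This character is non-trivial on the iterated commutator of the $1+e_i$. Thus $\vartheta$ has mean zero. When (i) and (ii) hold, the contribution of the cube to the average of \eqref{eq:box} is $\vartheta(\Fr_{p_0})\vartheta(\Fr_{p_0'})$. By Lemma~\ref{lem:chebotarev}, the mean of this over $p_0$ and $p_0'$ is $O(y_0^{-1})$.
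\end{proof}

\section{\bf \large The representations}\label{sec:reps}

\subsection{\bf Induction to $F$}\label{subsec:induction}

Let $x\in\sB$, let $K$ be the corresponding field, and let $\chi_K:\Gamma\to\F_2$ be its character. Let $\rho$ be as in Theorem~\ref{thm:main}. Its upper left entry modulo $4$ is a character. After twisting by it, we assume that this entry is $1$ modulo $4$.

The representation $\rho$ factors through $\Gamma_K=\ker\chi_K$. Choose an index $v_*\in T$, and let $\sigma$ be the involution exchanging the two factors of $\GL_2\times\GL_2$. There is a homomorphism from $\Gamma$ to $(\GL_2(\Z_2)\times\GL_2(\Z_2))\rtimes\langle\sigma\rangle$ which sends $\sigma_{v_*}$ to $\sigma$, and $g\in\Gamma_K$ to $(\rho(g),\rho(\sigma_{v_*}g\sigma_{v_*}))$. It kills $\sigma_\gp$ for $\gp\nmid\gd$, and has the form
\[
\sigma_v\longmapsto(h_v,h_v^{-1})\sigma,\qquad \tau_i\longmapsto(A_i,B_i)\sigma^{\chi_K(\tau_i)}.
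\]
Here $h_v,A_i,B_i\in\rho(G_K)$, $h_{v_*}=1$, $\det h_v=1$ and $\det A_i=\det B_i=\chi_{\mathrm{cyc}}(\tau_i)^w$.

Suppose that $h_v=1$ and $A_i=B_i$ for all $v$ and $i$. Then the first component is an extension $\rho_0$ of $\rho$ to $G_F$ which satisfies (a). At an odd prime above which $\rho$ is unramified, the image of inertia under $\rho_0$ is a subgroup of $\SL_2(\Z_2)$ of order at most $2$. It does not contain $-1$, so it is trivial. Thus the theorem holds for $\rho$, with the original set $S$. In all other cases we say that $\rho$ is \emph{new}.

Let $a:\sF_T\to\GL_2(\Z_2)$ be given by $s_v\mapsto1$ and $t_i\mapsto A_i$. For $\gq\notin S$, the trace of $a(w_\gq)$ is the value at $(A_i)$ of a power series $C_\gq$ over $\Z_2$ in the entries of the $A_i-1$. This series depends only on $\gq$.

If $c\in\SL_2(\Z_2)$ and $c\equiv1\pmod2$, then $\tr c\equiv2\pmod4$. We write $c^\natural$ for the one of $\pm c$ whose trace is $2$ modulo $8$. For $\gq\notin S$ split in $K$, put
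\[
b_\gq=\tr\big((\rho(\Fr_\gq)a(w_\gq)^{-1})^\natural a(w_\gq)\big)=\pm\tr\rho(\Fr_\gq).
\]
Let $I_j$ be the ideal generated by the $C_\gq-b_\gq$, as $\gq$ runs over the split primes among the first $j$ primes outside $S$. We say that $\rho$ is \emph{$n$-stable} if $I_n=I_{n^2}$.

\begin{lem}\label{lem:stable}
For every $n_1$ there is an $n_2$, independent of $K$ and $\rho$, such that $\rho$ is $n$-stable for some $n\in[n_1,n_2]$.
\end{lem}

\begin{proof}
Consider all sequences in which $b_\gq$ is either an integer of absolute value at most $2\Nm\gq^w$, or the symbol ``not split''. They form a compact space. The power series ring is noetherian, so every sequence satisfies $I_n=I_{n^2}$ for some $n\ge n_1$. For each $n$ this is an open condition, so finitely many values of $n$ suffice.
\end{proof}

\subsection{\bf The lattice}

From now on, $x$ is good and $\rho$ is new. Let $\sA\subset\Z_2+2M_2(\Z_2)$ be the $\Z_2$-span of $\rho(G_K)$. It is an order of rank $4$ in which all traces are even. Hence $\sA=\Z_2\oplus\sA_0$, where $\sA_0$ consists of the elements of trace zero.

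\begin{lem}\label{lem:invariant}
The images of $\rho(G_K)$ modulo $4$ and modulo $2\sA$ are elementary abelian. We have $A_i\equiv B_i$ modulo $4$ and modulo $2\sA$.
\end{lem}

\begin{proof}
For $g\in\rho(G_K)$ we have $g^2\equiv1\pmod4$ and $g^2=\tr(g)g-\det g\equiv1\pmod{2\sA}$. In either quotient, $(A,B)\sigma^e\mapsto BA^{-1}$ is therefore a homomorphism from $\Gamma$ to an elementary abelian group. It kills every $\sigma_\gp$, so it factors through $g\mapsto[g]$. It kills $\Fr_v$ for $v\in T$, because $\Fr_v$ commutes with $\sigma_v$. By (G2), applied to a constant vector, the $[\Fr_v]$ take all values. So the homomorphism is trivial.
\end{proof}

Let $\Lambda=\{y\in\mathfrak{sl}_2(\Q_2):\tr(y\sA)\subset\Z_2\}$. Then $\mathfrak{sl}_2(\Z_2)\subset2\Lambda$. Every $c\in\SL_2(\Z_2)$ with $c\equiv1\pmod2$ is a unit multiple of $1+2\zeta(c)$, for a unique $\zeta(c)\in\mathfrak{sl}_2(\Z_2)$. Let $m$ be the largest integer such that
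\[
\zeta_v:=\zeta(h_v)\in2^m\Lambda,\qquad \tfrac12\zeta(B_iA_i^{-1})\in2^m\Lambda
\]
for all $v$ and $i$. It exists because $\rho$ is new. By Lemma~\ref{lem:invariant}, we have $m\ge1$, and all these elements lie in the lattice
\[
L=2^m\Lambda\cap\tfrac12\sA_0\cap\mathfrak{sl}_2(\Z_2).
\]

For $y,y'\in\sA_0$ we have $[y,y']=2yy'-\tr(yy')\in2\sA_0$. It follows that $[\sA,\sA_0]\subset2\sA_0$, and that conjugation by $\sA^\times$ is trivial on $\sA_0/2\sA_0$. The same two statements hold for $\Lambda$ by duality, and clearly for $\mathfrak{sl}_2(\Z_2)$. So they hold for $L$. In particular,
\[
[L,L]\subset L,\qquad \tr(LL)\subset2^{m-1}\Z_2,\qquad [L,[L,L]]\subset2L.
\]
The last inclusion comes from the identity $[y,[y',y'']]=2\tr(yy')y''-2\tr(yy'')y'$.

Put $V=L/2L\cong\F_2^3$. The map $E(g)=(\Ad g-1)/2$ is a homomorphism from $\sA^\times$ to the additive group of $\End V$. For $y\in L$ we have
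\[
\Ad(1+2y)=1+\frac{2\ad y+2(\ad y)^2}{1-2\tr y^2},
\]
so $E(1+2y)=\ad y$. Note that $1+\ad y$ is an involution of $V$.

The classes of the matrices $1+2y$, for $y\in L$, form a subgroup $N$ of $\PGL_2(\Q_2)$. In the coordinate $y$, the inverse is $-y$ and the group law is
\begin{equation}\label{eq:law}
y*y'=\frac{y+y'+[y,y']}{1+2\tr(yy')}.
\end{equation}
Let $N_j$ be the subgroup given by $y\in2^{j-1}L$. Its cosets are the congruence classes modulo $2^{j-1}L$. Let $P$ be the image of $a$. Both $N_i$ and $P^{(i)}$ act trivially on $L/2^iL$, so their commutators with $N_j$ lie in $N_{i+j}$. For $j\ge2$ we identify $N_j/N_{j+1}$ with $V$. By \eqref{eq:law}, squaring then induces the identity map $N_j/N_{j+1}\to N_{j+1}/N_{j+2}$, and taking the commutator with $g\in\sA^\times$ induces $E(g)$.

Put
\[
\sN_j=\{(c,c')\in N_j\times N_j: c'c^{-1}\in N_{j+1}\},\qquad \sG=\sN_1\rtimes(P\times\langle\sigma\rangle).
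\]
By the above, $[\sN_i,\sN_j]$ and $[P^{(i)},\sN_j]$ lie in $\sN_{i+j}$, while $\sN_j^2$ and $[\sigma,\sN_j]$ lie in $\sN_{j+1}$. So $\sN_j/\sN_{j+1}$ is central of exponent $2$, and $\sG^{(j)}\subset\sN_jP^{(j)}$ for $j\ge2$. For $j\ge2$ and $e=(c,c')\in\sN_j$, the classes
\[
\alpha(e)=c\in N_j/N_{j+1},\qquad \delta(e)=c'c^{-1}\in N_{j+1}/N_{j+2}
\]
identify $\sN_j/\sN_{j+1}$ with $V^2$.

To $g=(c,c')\,p\,\sigma^e\in\sG$, with $p\in P$, we attach the projective matrices $A=cp$ and $B=c'p$. We put $E(g)=E(A)$ and $\delta(g)=BA^{-1}\in N_2/N_3$. Both are homomorphisms on $\sG$. By an \emph{assignment} we mean a homomorphism $\varphi:\sF_T\to\sG$ such that
\[
\varphi(s_v)=(h_v,h_v^{-1})\sigma\ \text{ for some }h_v\in N,\qquad \varphi(t_i)\in\sN_1A_i\sigma^{\chi_K(\tau_i)}.
\]
Our representation gives one, with $\varphi(t_i)=(1,B_iA_i^{-1})A_i\sigma^{\chi_K(\tau_i)}$.

\subsection{\bf The relations}

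We view the $\chi_u$, $\chi_i$ and $\chi_K$ as characters of $\sF_T$. For $v\in T$, we replace $w_v(x)$ by $w_v(x)s_v$ if necessary, so that $\chi_K(w_v(x))=0$. This does not change $W_v(x)$. For any $\xi$, the sum $\sum_{u\in T}\chi_u(w_v)\xi_u$ now differs from the left side of \eqref{eq:redei} by a function of $\xi_v$ and $[\Fr_v]$.

Given an assignment $\varphi$, let $A,B$ be attached to $\varphi(w_v(x))$, and put
\[
R_v(\varphi,x)=h_vBh_v^{-1}A^{-1}\in N_2.
\]
For the assignment given by $\rho$ this is trivial, since $\sigma_v$ commutes with $\Fr_v$.

We first compute $R_v$ modulo $N_3$. Write $\zeta_v\in V$ also for the class of the coordinate of $h_v$, and put
\[
\Sigma_v=\sum_u\chi_u(w_v)\zeta_u,\qquad \delta_v=\sum_i\chi_i(\Fr_v)\delta(\varphi(t_i)),\qquad E_v=\sum_i\chi_i(\Fr_v)E(\varphi(t_i)).
\]
Then $\delta(\varphi(w_v))=\Sigma_v+\delta_v$ and $E(\varphi(w_v))=\ad\Sigma_v+E_v$. Write $R_v=(h_vBh_v^{-1}B^{-1})(BA^{-1})$ and use \eqref{eq:law}. The class of $R_v$ is
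\[
(1+\ad\zeta_v)(\ad\Sigma_v+E_v)\zeta_v+\Sigma_v+\delta_v.
\]
Applying $1+\ad\zeta_v$, we see that $R_v\in N_3$ if and only if
\begin{equation}\label{eq:levelone}
\Sigma_v=\delta_v+[\zeta_v,\delta_v]+E_v\zeta_v.
\end{equation}
If this holds for all $v$, then $\zeta=(\zeta_v)$ is a R\'edei vector, and $E(\varphi(w_v))$ depends only on $\zeta_v$ and $[\Fr_v]$. If moreover $\zeta_v=0$ and $[\Fr_v]=0$, then $E(\varphi(w_v))=0$.

\begin{lem}\label{lem:primitive}
For the assignment given by $\rho$, some $z=\zeta_v$ does not lie in $2^{m+1}\Lambda$. There is a set $Q'\subset Q_\sB$ of at least $c_2n^2$ primes split in $K$ such that $2^{-m}\tr(z\rho(\Fr_\gq))$ is odd for all $\gq\in Q'$.
\end{lem}

\begin{proof}
The vector $\zeta$ takes the value $0$ at $v_*$. By (G2), it does so at indices with arbitrary $[\Fr_v]$. At these indices, \eqref{eq:levelone} reads $\delta_v=\Sigma_v$. So if all the $\zeta_v$ were in $2^{m+1}\Lambda$, the same would be true of all the $\frac12\zeta(B_iA_i^{-1})$. This contradicts the choice of $m$.

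Since $\rho(G_K)$ spans $\sA$, there is a $g\in\Gamma_K$ for which $2^{-m}\tr(z\rho(g))$ is odd. By Lemma~\ref{lem:invariant}, the reduction of $\rho$ modulo $2\sA$ extends to a homomorphism from $\Gamma$ to an elementary abelian group. This sends $\sigma_v$ to $1+2\zeta_v$, which depends only on $\zeta_v\in V$. So this homomorphism and $\chi_K$ both factor through the map in (G3). We take for $Q'$ the primes whose Frobenius has the same image as $g$ under that map.
\end{proof}

We now linearize. Let $j\ge2$, and suppose that $R=hBh^{-1}A^{-1}\in N_{j+1}$, where $h$ has coordinate $\zeta$. Replace $h$ by $h_0h$ and $(A,B)$ by $(cA,c'B)$, where $h_0\in N_j$ has class $\beta\in V$ and $e=(c,c')\in\sN_j$. Then $R$ becomes
\[
h_0\cdot hc'h^{-1}\cdot R\cdot Ah_0^{-1}A^{-1}\cdot c^{-1}.
\]
Since $N_j/N_{j+2}$ is abelian, this still lies in $N_{j+1}$, and its class has changed by
\begin{equation}\label{eq:variation}
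E(A)\beta+\delta(e)+[\zeta,\alpha(e)].
\end{equation}

Let $\varphi'$ be an assignment congruent to $\varphi$ modulo $\sN_j$. Write $\varphi'(s_u)=e_u\varphi(s_u)$ and $\varphi'(t_i)=e_i\varphi(t_i)$. If $h_u'=h_0h_u$, then $e_u=(h_0,h_u^{-1}h_0^{-1}h_u)$. So, putting $\xi_u=\delta(e_u)$, we have $\alpha(e_u)=(1+\ad\zeta_u)\xi_u$. Thus $\varphi'$ is described modulo $\sN_{j+1}$ by a vector
\[
\mathbf u=((\xi_u)_u,(e_i)_i)\in V^T\oplus V^{2|S|}.
\]
For any $\omega\in\sF_T$, the class of $\varphi'(\omega)\varphi(\omega)^{-1}$ in $\sN_j/\sN_{j+1}$ is
\[
\mathbf u(\omega)=\sum_u\chi_u(\omega)e_u+\sum_i\chi_i(\omega)e_i.
\]
Let $D_v(\mathbf u)$ be the image under $1+\ad\zeta_v$ of the resulting change in $R_v$. By \eqref{eq:variation} and the vanishing of double brackets in $V$,
\begin{equation}\label{eq:jacobian}
D_v(\mathbf u)=\sum_u\chi_u(w_v)\xi_u+(1+\ad\zeta_v)E(\varphi(w_v))(1+\ad\zeta_v)\xi_v+\kappa_v.
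\end{equation}
Here $\kappa_v$ is linear in the $e_i$, with coefficients depending only on $\zeta_v$ and $[\Fr_v]$. If all the $D_v(\mathbf u)$ vanish, then $(\zeta,\xi):T\to V^2$ is a R\'edei vector. By (G1),
\begin{equation}\label{eq:kernel}
\#\{\mathbf u: D_v(\mathbf u)=0\text{ for all }v\in T\}\le2^{r+6|S|}.
\end{equation}

We can also move $x$ within its cell. Suppose that $R_v(\varphi,x_0)\in N_{k+1}$. Projection to $\sN_k$ turns $\varphi$ into a homomorphism
\[
\overline\varphi:\sF_T^{(k)}/\sF_T^{(k+1)}\to\sN_k/\sN_{k+1}.
\]
By the definition of a cell, the $P$-component of $\varphi(W_v(x))$ lies in $P^{(k+1)}$, which acts trivially on $N/N_{k+2}$. So $R_v(\varphi,x)\in N_{k+1}$ throughout the cell. The change in its class is given by \eqref{eq:variation}, with $\beta=0$ and $e=\overline\varphi(W_v(x))$.

\subsection{\bf The traces}

Let $g=(c,c')p\in\sG$, and suppose that $c$ has a representative in $\SL_2(\Z_2)$. Put
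\[
f(g)=2^{-m}\big(\tr(c^\natural p)-\tr p\big).
\]
If $c$ has coordinate $y$, then $c^\natural=\lambda(1+2y)$, where $\lambda=(1-2\tr y^2)^{-1/2}\equiv1\pmod4$. Therefore
\begin{equation}\label{eq:f}
f(g)=2\lambda\,\frac{\tr(yp)}{2^m}+\lambda^2\,\frac{\tr y^2}{2^{m-1}}\,\frac{\tr p}{\lambda+1}\in\Z_2.
\end{equation}
An element of $N_k$ has $\lambda\equiv1\pmod{2^{2k+m-3}}$. So, for $e\in\sN_k$,
\begin{equation}\label{eq:df}
f(eg)\equiv f(g)+2^k\theta_g(\alpha(e))\pmod{2^{k+1}},
\end{equation}
where $\theta_g:V\to\F_2$ is the linear form $y\mapsto2^{-m}\tr(yc^\natural p)$. For the assignment given by $\rho$, and $\gq$ split in $K$, we have
\[
f_\gq:=f(\varphi(w_\gq))=2^{-m}\big(b_\gq-C_\gq((A_i)_i)\big).
\]

\subsection{\bf Proof of Theorem~\ref{thm:main}}

Given $n$, let $k\ge4$ be least such that $2^k>4\Nm\gq^w$ for all $\gq\in Q$. Thus $k=O(\log n)$. Fix a box $\sB$ and a good cell $Z$. We consider the pairs $(x,\rho)$, with $x\in Z$ and $\rho$ new and $n$-stable, and sort them into classes.

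\medskip\noindent\emph{The classes.}
For each pair, choose a basis of $L$, and a basis of $\sA$ which starts with $1$. The \emph{frame} of the pair is the reduction modulo $2^{k+5}$ of the following $2$-adic integers:
\begin{itemize}
\item the number $2^m$ and the entries of the $A_i$;
\item the matrices of $\Ad A_i$ on $L$, and of multiplication by $A_i$ on $\sA$;
\item the structure constants of the bracket on $L$;
\item the matrices of the pairings $2^{1-m}\tr$ on $L\times L$ and $2^{-m}\tr$ on $L\times\sA$.
\end{itemize}
There are $2^{O(k)}$ frames. If two pairs have the same frame, we can copy the coordinates of the assignment of one into the group $\sG$ of the other. By \eqref{eq:law} and \eqref{eq:f}, this preserves the $R_v$ modulo $N_{k+2}$ and the $f_\gq$ modulo $2^{k+1}$.

Copy all the assignments with a given frame into one group. They satisfy $R_v\in N_{k+1}$ at every point of $Z$. By \eqref{eq:levelone} and (G1), there are $O(2^r)$ of them modulo $\sN_2$. By \eqref{eq:kernel}, each step from $\sN_j$ to $\sN_{j+1}$, for $2\le j<k$, multiplies this number by at most $2^{r+6|S|}$.

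We put two pairs in the same class if they have the same frame, the same assignment modulo $\sN_k$, and the same $f_\gq$ modulo $2^{k+1}$ at the split primes among the first $n$. The number of classes is $2^{O_r(kn)}$.

\medskip\noindent\emph{The traces within a class.}
By \eqref{eq:df}, two pairs in one class have the same $f_\gq$ modulo $2^k$ for every split $\gq\in Q$. So their integers $b_\gq$ agree modulo $2^k$. By the choice of $k$, they are equal.

Since $I_n=I_{n^2}$, each $C_\gq-b_\gq$ is a linear combination of those attached to the first $n$ primes. The coefficients are power series which depend only on the $b_\gq$. Evaluate at $(A_i)$ and divide by $2^m$. We find that $f_\gq$ modulo $2^{k+1}$ is constant on the class, for \emph{every} split $\gq\in Q$.

\medskip\noindent\emph{The linear system.}
Fix a pair $(x_0,\rho)$ in the class, with assignment $\varphi$. Let $z$ and $Q'$ be as in Lemma~\ref{lem:primitive}, and write $\theta_\gq=\theta_{\varphi(w_\gq(x_0))}$. Thus $\theta_\gq(z)=1$ for $\gq\in Q'$. By (G2), there is a set $I=\{v_1,\dots,v_k\}$ of medium indices with
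\[
\zeta_{v_1}=\dots=\zeta_{v_{k-1}}=0,\qquad \zeta_{v_k}=z\quad\text{in }V.
\]
For $\gq\in Q'$, put $D_\gq(\mathbf u)=\theta_\gq(\alpha(\mathbf u(w_\gq)))$. We obtain a linear map
\[
D=\big((D_v)_{v\in T\setminus I},(D_\gq)_{\gq\in Q'}\big):V^T\oplus V^{2|S|}\longrightarrow V^{T\setminus I}\oplus\F_2^{Q'}.
\]
For $W\in\sF_T^{(k)}$ and $e=\overline\varphi(W)$, put
\[
J_v(W)=(1+\ad\zeta_v)\big(\delta(e)+[\zeta_v,\alpha(e)]\big),\qquad J_\gq(W)=\theta_\gq(\alpha(e)).
\]
Let $J(x)$ be the vector with entries $J_v(W_v(x))$, for $v\in(T\setminus I)\cup Q'$.

Suppose that $(x,\rho')$ lies in the class. Its copied assignment differs from $\varphi$ by some $\mathbf u$. It satisfies the relations at $x$ modulo $N_{k+2}$, and has the same $f_\gq$ modulo $2^{k+1}$. By \eqref{eq:variation} and \eqref{eq:df}, this says that $D(\mathbf u)=J(x)$. Hence the number of points $x$ that occur in the class is at most
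\begin{equation}\label{eq:fourier}
\#\{x\in Z:J(x)\in\mathrm{im}\,D\}=\mathbf E_\psi\sum_{x\in Z}(-1)^{\psi(J(x))}.
\end{equation}
Here $\psi=((\psi_v),(\psi_\gq))$ runs over the linear forms vanishing on the image of $D$. We put $\psi_v=0$ for $v\in I$.

The proportion of these forms with $\psi_\gq=0$ for all $\gq\in Q'$ is at most $2^{-|Q'|}$ times the order of the kernel of $(D_v)_{v\in T\setminus I}$. By \eqref{eq:kernel}, it is at most $2^{r+6|S|+3k-c_2n^2}$.

Let $\psi$ be any other form. We claim that $\psi_{v_0}(z)=1$ for some large index $v_0$. Suppose not, and let $H$ consist of the $v$ with $\psi_v(z)=1$ and the $\gq$ with $\psi_\gq=1$. By (G4), there is a large $u$ with $\zeta_u=0$, $[\Fr_u]=0$ and $\sum_{v\in H}\chi_u(\Fr_v)=1$. Take $\mathbf u$ with $\xi_u=z$ and all other entries zero. Since $E(\varphi(w_u))=0$, equation \eqref{eq:jacobian} gives $D_v(\mathbf u)=\chi_u(w_v)z$ for all $v$. Also $D_\gq(\mathbf u)=\chi_u(\Fr_\gq)$. So $\psi(D(\mathbf u))=1$, a contradiction.

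Now let $W=[s_{v_1},[\dots,[s_{v_{k-1}},s_{v_k}]\dots]]$. For $i<k$ we have $\varphi(s_{v_i})\equiv\sigma$ modulo $\sN_2$. So we may compute $\overline\varphi(W)$ in the dihedral group generated by $\sigma$ and $(h,h^{-1})\sigma$, where $h=h_{v_k}$. It is the class of $(h,h^{-1})^{\pm2^{k-1}}$, which has $\alpha=\delta=z$. Hence $J_{v_0}(W)=z$. The homomorphisms $\Psi_v=\psi_v\circ J_v$ therefore satisfy the hypotheses of Proposition~\ref{prop:higher}. We conclude that \eqref{eq:fourier} is at most
\[
2^{r+6|S|+3k-c_2n^2}|Z|+O(|\sB|y_0^{-c}).
\]

\medskip\noindent\emph{Conclusion.}
Sum over the classes, over the $y_0^{o(1)}$ good cells, and over the boxes. The number of good $x$ which carry a new $n$-stable representation is
\[
\ll 2^{O_r(n\log n)-c_2n^2}X+o(X).
\]
Given a large $n_1$, add this over the finitely many $n\in[n_1,n_2]$ supplied by Lemma~\ref{lem:stable}, and use Proposition~\ref{prop:good}. Condition (G1) does not involve $n$, so its failure is counted only once. The upper density of the ideals $\gd$ which carry a new representation is then
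\[
\ll2^{-r}+\sum_{n\ge n_1}\Big(O_r(n^{-2})+2^{O_r(n\log n)-c_2n^2}\Big).
\]
We let $n_1\to\infty$, and then $r\to\infty$. \qed

\begin{rem}
The hypothesis $\rho\equiv1\pmod2$ cannot be weakened to the image being a pro-$2$ group. If $\epsilon$ is the fundamental unit of a real quadratic field $K$, the curve $y^2=x^3+\epsilon x$ has good reduction outside $2$, and its $2$-division field is $K(\sqrt{-\epsilon})$. For almost all $K$, this field is not contained in $K(\zeta_8)$.
\end{rem}

\begin{rem}
Because of Lemma~\ref{lem:stable}, the proof gives no rate for the density of the exceptions.
\end{rem}

\section{\bf \large The applications}\label{sec:applications}

\subsection{\bf Rational newforms}

\begin{cor}\label{cor:newforms}
Let $F$ be totally real, and let $S$ be a finite set of places containing those above $2$ and $\infty$. The following holds for almost all totally real quadratic extensions $K/F$. Every rational newform over $K$ with full $2$-torsion which is unramified outside $S$ is a quadratic twist of the base change of a rational newform over $F$ with the same two properties. In particular, if $[F:\Q]$ is odd, it comes from an elliptic curve over $K$.
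\end{cor}

\begin{proof}
Let $f$ be such a form. By Theorem~\ref{thm:main}, we may twist $f$ so that $\rho_{f,2}=\rho_0|_{G_K}$. Then $f$ is Galois invariant, so it is the base change of a newform $g$ of parallel weight $2$ over $F$ \cite{langlands}. After twisting $g$ by the character of $K/F$ if necessary, one of its $2$-adic representations is $\rho_0$. So $g$ has trivial character and is unramified outside $S$.

Any conjugate of $g$ by an automorphism of its coefficient field also has base change $f$. It is therefore $g$ or the twist of $g$ by the character of $K/F$. For almost all $K$, this twist is ramified outside $S$, whereas the conjugate is not. So $g$ is rational. The last statement follows from Sect.~\ref{subsec:hmf}.
\end{proof}

\subsection{\bf The Fermat equation}

Let $F$ be totally real. Condition (B) of \cite[Theorem 3]{fs} reads as follows.
\begin{enumerate}
\item[(B)] Whenever $\lambda+\mu=1$ with $\lambda,\mu\in\CO_F[1/2]^\times$, there is a prime $\gP\mid2$ such that
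\[
3\nmid v_\gP(2),\qquad \max(|v_\gP(\lambda)|,|v_\gP(\mu)|)\le4v_\gP(2),\qquad v_\gP(\lambda\mu)\equiv v_\gP(2)\!\!\pmod3.
\]
\end{enumerate}
It can be tested effectively. It holds for $F=\Q$, where the solutions are $(2,-1)$, $(-1,2)$ and $(1/2,1/2)$. The condition that passes to quadratic extensions is its automorphic counterpart.
\begin{enumerate}
\item[(P)] For every rational newform $f$ over $F$ with full $2$-torsion which is unramified at the odd primes, there is a prime $\gP\mid2$ such that $3\nmid v_\gP(2)$ and, for odd $p$, the image of inertia $\rho_{f,p}(I_\gP)$ is finite of order prime to $3$.
\end{enumerate}

\begin{thm}\label{thm:fermat}
Let $F$ be a totally real field.
\begin{enumerate}
\item[(a)] If $[F:\Q]$ is odd and $F$ satisfies \textup{(B)}, then $F$ satisfies \textup{(P)}.
\item[(b)] If $F$ satisfies \textup{(P)}, then so do almost all totally real quadratic extensions of $F$.
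\item[(c)] If $F$ satisfies \textup{(P)}, then the asymptotic Fermat's Last Theorem holds over $F$.
\end{enumerate}
Thus, for $F$ as in \textup{(a)}, the asymptotic Fermat's Last Theorem holds over every field in a tower $F\subset K_1\subset K_2\subset\cdots$ of totally real quadratic extensions, provided that each step avoids a set of density zero depending on the previous field.
\end{thm}

\begin{proof}
We first recall a fact about an elliptic curve $E$ with potentially good reduction at $\gP\mid2$. The order of its image of inertia is divisible by $3$ if and only if $3\nmid v_\gP(\Delta_E)$. Indeed, that image embeds in $\SL_2(\F_3)$, whose quotient of order $3$ gives the action on $\Delta_E^{1/3}$.

(a) Since the degree is odd, a form $f$ as in (P) comes from an elliptic curve $E$. After an isogeny, $E$ has full $2$-torsion. It has good reduction outside $2$, so its Legendre parameter $\lambda$ and $\mu=1-\lambda$ lie in $\CO_F[1/2]^\times$. We have
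\[
j(E)=2^8(1-\lambda\mu)^3/(\lambda\mu)^2,
\]
which is non-zero because $\lambda$ is real. At the prime given by (B), the valuation of $j(E)$ is non-negative and divisible by $3$. So $E$ has potentially good reduction there, and $3\mid v_\gP(\Delta_E)$.

(b) By Corollary~\ref{cor:newforms}, a form over $K$ as in (P) is a quadratic twist of the base change of such a form $g$ over $F$. Any prime of $K$ above the prime supplied by (P) for $g$ has the required properties.

(c) We follow \cite{fs}. Suppose that there are non-trivial solutions $(a,b,c)$ for infinitely many prime exponents $p$. We scale each one so that $a,b,c$ generate one of a fixed finite set of odd prime ideals \cite[Lemma 3.2]{fs}. Let $E$ be the Frey curve $y^2=x(x-a^p)(x+b^p)$.

For large $p$, the curve $E$ is modular and $E[p]$ is irreducible \cite[Corollary 2.1 and Theorem 6]{fs}; we apply the latter result over the Galois closure of $F$. By level lowering \cite[Theorem 7 and Lemma 3.3]{fs}, $E[p]$ arises from a newform of parallel weight $2$ and bounded level. So a single newform $f$ occurs for infinitely many $p$. Its character is trivial, since $\det E[p]$ is cyclotomic.

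For all but finitely many $\gq$, the eigenvalue $a_\gq(f)$ is congruent to $a_\gq(E)$ or to $\pm(\Nm\gq+1)$ modulo a prime above each of these large $p$. These integers lie in a finite set independent of $p$, and all of them are congruent to $\Nm\gq+1$ modulo $4$. So $a_\gq(f)$ equals one of them. Hence $f$ is rational and has full $2$-torsion.

Let $\gq\nmid2p$. Locally at $\gq$, the curve $E$ is a quadratic twist of a semistable curve whose minimal discriminant has valuation divisible by $p$. So $I_\gq$ acts on $E[p]$ through $\{\pm1\}$. The form $f$ is not special at $\gq$. If it were, it would come from an elliptic curve with potentially multiplicative reduction at $\gq$, and the image of $I_\gq$ on $E[p]$ would have order divisible by $p$ for large $p$. Thus $f$ has finite image of inertia at $\gq$. This image injects modulo $p$, so it lies in $\{\pm1\}$.

Now twist $f$ by a quadratic character, so that $\rho_{f,2}$ is trivial modulo $2$ and has upper left entry $1$ modulo $4$. The image of the twist does not contain $-1$. The twist is therefore unramified at all odd primes, and (P) applies to it. We obtain a prime $\gP\mid2$, with $e=v_\gP(2)$ prime to $3$, such that the image of $I_\gP$ on $E[p]$ has order prime to $3p$ for all our large $p$.

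If $\gP\nmid abc$, then $E$ has potentially good reduction and $v_\gP(\Delta_E)=4e$, so this order is divisible by $3$. If $\gP\mid abc$, then $v_\gP(j(E))=8e-2p\,v_\gP(abc)$ is negative and prime to $p$, so this order is divisible by $p$. In both cases we have a contradiction.
\end{proof}

\begin{rem}
The densities in Theorem~\ref{thm:fermat} are taken one step at a time, over a fixed base. We do not obtain a density statement for all totally real fields of a given degree ordered by absolute discriminant.
\end{rem}

\end{document}
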